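# Optimal identity testing and sublinear equivalence testing with subcube conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that identity to any known distribution on $[m]^n$ can be tested with $\tilde O(\sqrt{mn}/\varepsilon^2)$ subcube conditional queries. This is optimal in $m$, $n$ and $\varepsilon$ up to logarithmic factors. We also test equivalence of two unknown distributions on $\{0,1\}^n$ with $\tilde O(n^{3/4}/\varepsilon^3)$ queries, and the exponent $3/4$ is optimal. The same upper bound holds for testing whether a distribution is a product. For general distributions, no bound sublinear in $n$ was known for any of these three problems.

## 1. Introduction

Let $p$ be a distribution on $\Omega=\Omega_1\times\dots\times\Omega_n$, and put $N=\sum_i|\Omega_i|$. A *subcube query* fixes the values of some coordinates and returns a sample from $p$ conditioned on those values. If the condition has probability zero, the oracle may return anything, including an error. Testers must be correct with probability $2/3$.

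Canonne, Chen, Kamath, Levi and Waingarten [CCKLW] showed that $\tilde\Theta(\sqrt n/\varepsilon^2)$ queries test uniformity on $\{0,1\}^n$. They asked for an extension to every known distribution and every product domain. Chen and Marcussen [CM] also left identity testing open, as well as the right dependence on the alphabet size for uniformity.

Adar, Fischer and Levi [AFL] improved the $\tilde O(n^2/\varepsilon^2)$ bounds of [BC] for equivalence and product testing to $\tilde O(n/\varepsilon^2)$. They asked whether $o(n)$ queries suffice, even for bits and fixed $\varepsilon$. We answer these questions.

**Theorem 1 (identity).** For every known distribution $q$ on $\Omega$, one can distinguish $p=q$ from $d_{TV}(p,q)\ge\varepsilon$ with $O\big(\sqrt N\,\varepsilon^{-2}\log^7(N/\varepsilon)\big)$ subcube queries to $p$.

**Theorem 2 (equivalence).** For unknown $p,q$ on $\{0,1\}^n$, one can distinguish $p=q$ from $d_{TV}(p,q)\ge\varepsilon$ with $\tilde O(n^{3/4}/\varepsilon^3)$ subcube queries.

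**Theorem 3 (product).** One can distinguish product distributions on $\{0,1\}^n$ from distributions $\varepsilon$-far from every product with $\tilde O(n^{3/4}/\varepsilon^3)$ subcube queries.

The table omits logarithmic factors.

| Problem | Best previous upper bound | This paper | Known lower bound |
|---|---|---|---|
| Identity, $\{0,1\}^n$ | $n/\varepsilon^2$ [AFL] | $\sqrt n/\varepsilon^2$ | $\sqrt n/\varepsilon^2$ [CDKS] |
| Uniformity, $[m]^n$ | $m^{21}\sqrt n/\varepsilon^2$ [CM]; $n\sqrt m/\varepsilon^2$ [BCSV] | $\sqrt{mn}/\varepsilon^2$, for every $q$ | $\sqrt{mn}/\varepsilon^2$ [BGKV] |
| Equivalence, $\{0,1\}^n$ | $n/\varepsilon^2$ [AFL] | $n^{3/4}/\varepsilon^3$ | $n^{3/4}/\varepsilon+\sqrt n/\varepsilon^2$ [CDKS] |
| Product, $\{0,1\}^n$ | $n/\varepsilon^2$ [AFL] | $n^{3/4}/\varepsilon^3$ | $\sqrt n/\varepsilon^2$ [AFL] |

The first three lower bounds concern ordinary samples from product distributions. They transfer to our model [BC]: after a negligible perturbation to full support, one sample simulates one query by overwriting the fixed coordinates. So for identity and equivalence, arbitrary distributions have the same dependence on the dimension as product distributions.

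Theorem 1 bounds queries only, and its computations on $q$ may take exponential time. We do not determine the dependence on $\varepsilon$ in Theorem 2, or the exact exponent in Theorem 3.

**Approach.** We reveal the coordinates of a sample in random order. Conditional correlations are small on average along this process, as in the pinning lemma [M, RT]. For identity testing we cut the process into $\tilde O(\sqrt N)$ blocks and test each with a collision statistic, in the spirit of [GR].

These statistics can have exponential variance, so we truncate them. The main new step, Lemma 4, shows that truncation may discard a constant fraction of the collisions. The resulting bias can itself be tested, by conditioning on the end of the block.

For equivalence the blocks cannot be computed. Instead, we use samples to find the times when the conditional marginals move quickly.

## 2. The revealing process

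Write $\mathcal H(p,q)=\sum_x(\sqrt{p(x)}-\sqrt{q(x)})^2$. Since $d_{TV}^2\le\mathcal H$, it suffices to reject when $\mathcal H(p,q)\ge\varepsilon^2$. We prove Theorems 1 and 2 in this stronger form.

Assume $\varepsilon\le1/2$ and $N\ge2$. Fix a power of two $\theta$ of order $(\varepsilon/N)^{C_0}$, and put $L=\ln(1/\theta)$ and $T=\lceil2nL\rceil$. The constant $C_0$ is large enough that $\theta$ times any of the fixed polynomials in $N,1/\varepsilon,L$ below is negligible. The letters $c,C$ and the notation $\lesssim$ refer to absolute constants, and $\tilde O$ hides powers of $L$.

A *symbol* is a pair $v=(i,a)$ with $a\in\Omega_i$. We identify $x\in\Omega$ with the indicator vector $(x_v)$ of its $n$ symbols. A *node* $s$ is a finite sequence of symbols. It also denotes the subcube of points having all those symbols. We write $u\preceq s$ if $u$ is a prefix of $s$.

Let $q_s$ be $q$ conditioned on $s$, and let $\mu_s=\mathbb E_{q_s}x$. A *$q$-path* $s_0,s_1,\dots$ is generated by drawing $x\sim q$ and revealing independent uniformly random symbols of $x$, with replacement. This costs one query. The path visits $s$ with probability $Q(s)=n^{-|s|}q(s)$, and then appends $v$ with probability $\mu_{s,v}/n$. The process $\mu_t=\mu_{s_t}$ is a martingale. We write $p_s,\nu_s,P$ for the analogous objects for $p$.

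Define

$$\sigma_s^2=\frac1{n^2}\sum_{u,v}\frac{\operatorname{Cov}_{q_s}(x_u,x_v)^2}{(\mu_{s,u}+\theta)(\mu_{s,v}+\theta)},\qquad 
\Phi_\tau(z,y)=\sum_v\frac{(z_v-y_v)^2}{(y_v+\tau)(y_v+z_v+\tau)}.$$

**Lemma 1.** For a $q$-path started at any node, any $\tau\ge\theta$, and any fixed times $t_0<t_1<\cdots$,

$$\sum_j\mathbb E\,\Phi_\tau(\mu_{t_{j+1}},\mu_{t_j})\lesssim NL,\qquad \mathbb E\sum_t\sigma_t^2\lesssim NL/n.$$

*Proof.* For $r=(z+\tau)/(y+\tau)$ we have

$$r-1-\ln r\ge\frac{(r-1)^2}{2\max(1,r)}\ge\frac{(z-y)^2}{2(y+\tau)(y+z+\tau)}.$$

Apply this to successive values of one coordinate of the martingale. Then $\mathbb Er=1$, and the logarithms telescope to at most $\ln(1+1/\tau)$. This gives the first bound.

Appending $v$ changes $\mu_{s,u}$ by $\operatorname{Cov}_{q_s}(x_u,x_v)/\mu_{s,v}$. Hence $\sigma_t^2\le\frac3n\mathbb E[\Phi_\theta(\mu_{t+1},\mu_t)\mid s_t]$, which gives the second. ∎

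We use the following consequence of restarting Markov's inequality.

**Tail bound.** Suppose a Markov chain collects nonnegative rewards, and from every state the expected remaining reward, including the current one, is at most $B$. Then the total exceeds $2jB$ with probability at most $2^{-j}$.

The next lemma is a variant of known Hellinger chain rules [J].

**Lemma 2.** Let $P,Q$ be the laws of two random root-to-leaf walks in a finite tree. At an internal node with $P(s)Q(s)>0$, let $H_s$ be the value of $\mathcal H$ between the two transition distributions. Call $s$ *early* if $\sum_{u\prec s}H_u<1$. Then

$$\mathcal H(P,Q)\le12\sum_{s\text{ early}}\min(P(s),Q(s))\,H_s.$$

*Proof.* Put $\kappa(s)=P(s)Q(s)/(P(s)+Q(s))$. If the transition probabilities at $s$ are $a_j$ and $b_j$, direct calculation gives

$$\delta(s):=\kappa(s)-\sum_{l\text{ child of }s}\kappa(l)=\kappa(s)^2\sum_j\frac{(a_j-b_j)^2}{P(s)a_j+Q(s)b_j}\in[0,\,2\kappa(s)H_s].$$

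The sum of all $\delta(s)$ telescopes to $\frac14\sum_{\text{leaves}}(P-Q)^2/(P+Q)\ge\mathcal H(P,Q)/4$.

The subtree at a first non-early node $l$ contributes at most $\kappa(l)\le\kappa(l)\sum_{s\prec l}H_s$. Since $\delta\ge0$, these contributions total at most $\sum_{s\text{ early}}\kappa(s)H_s$. Finally, $\kappa\le\min(P,Q)$. ∎

Suppose we stop the revealing process so that, except with $Q$-probability $\varepsilon^4/16$, the last node determines $x$. Grouping leaves by $x$ and using Cauchy–Schwarz gives $\sum\sqrt{PQ}\le\sum\sqrt{pq}+\varepsilon^2/4$. So if $\mathcal H(p,q)\ge\varepsilon^2$, then

$$\sum_{s\text{ early}}\min(P(s),Q(s))\,H_s\ge\varepsilon^2/24.\tag{1}$$

This also holds when several steps are merged into one transition. Note that $T$ steps reveal every coordinate except with probability $\theta$.

## 3. Identity testing

### 3.1 Probes

A *kernel* is a symmetric real function on $\Omega^2$. Relative to a distribution $q$, write $Aq(x)=\mathbb E_{y\sim q}A(x,y)$ and

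$$A^\circ(x,y)=A(x,y)-Aq(x)-Aq(y)+\mathbb E_{q\times q}A.$$

Then $A^\circ q=0$, centering does not increase the $L^2(q\times q)$ norm, and

$$\mathbb E_{p\times p}A^\circ=\sum_{x,y}A(x,y)(p-q)(x)(p-q)(y).$$

A *probe of weight $w$* at a node $s$ is a kernel $F$ with $Fq_s=0$ and $\mathbb E_{q_s\times q_s}F^2\le w^2$. From $2k$ independent samples of $p_s$, form

$$U_k=k^{-2}\sum_{i,j\le k}F(X_i,Y_j).$$

If $p=q$, then $\mathbb EU_k^2\le w^2/k^2$, so $\Pr[U_k\ge100w/k]\le10^{-4}$. We say the probe *fires at $k$* if this probability is at least $10^{-3}$.

Fix a power of two $k_*$ of order $\sqrt NL^5/\varepsilon^2$. The *strength* of a probe is $w/k$, where $k\in\{1,2,4,\dots,k_*\}$ is the least value at which it fires, or $k=k_*$ if there is none. We will use the following immediate consequence.

(★) If $0<\gamma\lesssim w$ and a probe fires whenever $CLw/\gamma\le k\le k_*$, then its strength is $\gtrsim\gamma/L$.

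Feige's inequality [F] says that a sum of independent nonnegative variables with means at most 1 is below its mean plus 1 with probability at least $1/13$. By rescaling, the average $\bar Z$ of $k$ independent copies of a variable with $Z\le M$ and $\mathbb EZ\ge-M$ satisfies

$$\Pr[\bar Z\ge\mathbb EZ-2M/k]\ge1/13.\tag{2}$$

**Lemma 3.** Let the samples come from $p$ and let $k\le k_*$. Suppose a kernel satisfies $|F|\le kB$ and $\mathbb E_{y\sim p}|F(x,y)|\le B$ for every $x$. Then $U_k\ge\mathbb EU_k-CBL/k$ with probability at least $1/200$.

*Proof.* Put $Z(y)=\frac1k\sum_iF(X_i,y)$. By (2), with probability at least $1/13$ over the $X_i$, we have $\mathbb E_yZ\ge\mathbb EU_k-2B/k$.

For fixed $y$, $|Z(y)|/B$ is at most a sum of independent $[0,1]$ variables of total mean at most 1. Thus $\mathbb Ee^{|Z(y)|/B}\le e^{e-1}<6$. With $M=B\ln(600k)$, this gives $\mathbb E(Z(y)-M)_+\le B/(100k)$. So with probability at least $0.99$ over the $X_i$, we have $\mathbb E_y(Z-M)_+\le B/k$.

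When both events hold, apply (2) to the variables $\min(Z(Y_j),M)$. The overall probability is at least $(1/13-0.01)/13>1/200$. ∎

### 3.2 Truncated collision statistics

Fix a node $a$, and in this subsection write $p,q$ for $p_a,q_a$. Let $\mathcal L$ be a finite set of descendants $l$ of $a$ with $q(l)>0$. Put $\omega_l=n^{|a|-|l|}$ and

$$d(x)=\sum_{l\in\mathcal L}\omega_l\mathbf 1[x\in l],\qquad K(x,y)=\sum_{l\in\mathcal L}\omega_l\frac{\mathbf 1[x,y\in l]}{q(l)}.$$

Call $\mathcal L$ a *batch of weight $w$* if there are $\pi\in(0,w]$ and a $\{0,1\}$-valued kernel $G$ such that:

1. $\sum_l\omega_lq(l)\le\pi$.
2. $g_l:=\mathbb E_{q_l\times q_l}G\ge1/2$ for every $l\in\mathcal L$.
3. $G(x,y)=1$ implies $d(x),d(y)\le w$ and $K(x,y)\le w^2/\pi$.

**Lemma 4.** Given a batch, one can choose two probes of weight $w$ at $a$ and three of weight 1 at each $l\in\mathcal L$, independently of $p$, with the following property. If $S_a$ and $S_l$ are their total strengths, then

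$$\mathcal D:=\sum_l\omega_l\big(\sqrt{p(l)}-\sqrt{q(l)}\big)^2\lesssim L\Big(S_a+\sum_l\omega_lp(l)S_l\Big).$$

*Proof.* At $l$, center relative to $q_l$. Use the probes $G^\circ$, $-G^\circ$ and $f_l(x)f_l(y)$, where $f_l=Gq_l-g_l$. Put

$$\alpha_l=\mathbb E_{p_l\times p_l}G^\circ,\qquad\beta_l=\mathbb E_{p_l}f_l,\qquad e_l=|\alpha_l|+\beta_l^2,\qquad E=\sum_l\omega_lp(l)e_l,$$

with $\alpha_l=\beta_l=0$ if $p(l)=0$. Lemma 3 with $B=2$ and (★) give $e_l\lesssim LS_l$. We may therefore assume that $E\le c\mathcal D$ for a small constant $c$, and must show $S_a\gtrsim\mathcal D/L$. Note that

$$e_l\le1/200\quad\Longrightarrow\quad\mathbb E_{p_l\times p_l}G=g_l+2\beta_l+\alpha_l\ge1/4.\tag{3}$$

At $a$, put $A=KG$, $\tilde d=d\,\mathbf 1[d\le w]$ and $f=\tilde d-\mathbb E_q\tilde d$. Use the probes $A^\circ$ and $f(x)f(y)/\pi$. Both have weight $w$, because $\mathbb E_{q\times q}K=\mathbb E_qd\le\pi$.

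*Case 1: $\mathcal D\ge100\pi$.* Then $\sum\omega_lp(l)\ge0.99\mathcal D$, and the nodes with $e_l>1/200$ contribute at most $200E\le\mathcal D/4$ to this sum. By (3) and condition 3, every other node has $p_l(d\le w)\ge1/4$. Hence

$$\mathbb E_p\tilde d=\sum_l\omega_lp(l)\,p_l(d\le w)\ge\mathcal D/8.$$

In particular $\mathcal D\le8w$ and $\mathbb E_pf\ge\mathcal D/10$. For $k\ge Cw/\mathcal D$, (2) shows that both sample averages of $f$ exceed $\mathcal D/20$ with probability at least $1/169$. The second probe then has $U_k\ge\mathcal D^2/(400\pi)\ge\mathcal D/4$. So it fires, and (★) applies.

*Case 2: $\mathcal D<100\pi$.* Let $\Lambda=4000$. Call $l$ *heavy* if $p(l)>\Lambda q(l)$, and let $m=\sum_{l\text{ heavy}}\omega_lp(l)$. For the analysis only, define $A'\le A$ by replacing each denominator $q(l)$ with $q'(l)=\max(q(l),p(l)/\Lambda)$.

The function $b=(A-A')q$ is nonnegative, satisfies $\mathbb E_pb\le m$, and

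$$A^\circ(x,y)\ge A'^\circ(x,y)-b(x)-b(y).$$

By Markov's inequality, the corresponding statistics satisfy $U_k\ge U_k'-800m$ except with probability $1/400$.

We have $\mathbb EU_k'=\sum_l\omega_lB_l/q'(l)$, where $B_l=\sum_{x,y\in l}G(x,y)(p-q)(x)(p-q)(y)$. Put $\Delta_l=p(l)-q(l)$. On $l$ we have $p-q=p(l)(p_l-q_l)+\Delta_lq_l$, so

$$B_l=p(l)^2\alpha_l+2p(l)\Delta_l\beta_l+\Delta_l^2g_l\ge\Delta_l^2/4-4p(l)^2e_l.$$

For a non-heavy node this gives

$$B_l/q'(l)\ge\tfrac14\big(\sqrt{p(l)}-\sqrt{q(l)}\big)^2-4\Lambda p(l)e_l.$$

For a heavy node, use instead $B_l\ge p(l)^2\,\mathbb E_{p_l\times p_l}G-2p(l)q(l)$. By (3), $\mathbb E_{p_l\times p_l}G\ge1/4-50e_l$ always holds. Hence

$$B_l/q'(l)\ge(\Lambda/4-2)p(l)-50\Lambda p(l)e_l.$$

Heavy nodes contribute at most $m$ to $\mathcal D$. Summing gives

$$\mathbb EU_k'\ge\mathcal D/4+800m-50\Lambda E\ge\mathcal D/8+800m.$$

Condition 3 gives $A'p\le\Lambda w$, $A'q\le w$ and $A'\le w^2/\pi$. So Lemma 3 applies to $A'^\circ$ with $B=(\Lambda+3)w$ when $k\ge w/\pi$. For $CLw/\mathcal D\le k\le k_*$, we obtain $U_k\ge\mathcal D/16$ with probability at least $1/400$. The first probe fires, and (★) applies. ∎

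### 3.3 Constructing batches

A symbol $v$ is *allowed* at $s$ if $\mu_{s,v}\ge\theta$. A node reached by any other symbol is *forbidden*. Forbidden nodes and nodes of length $T$ are *terminal*. A $q$-path ends at a forbidden node with probability at most $TN\theta$.

**Lemma 5 (one step).** Let $V$ be a set of symbols allowed at $s$, and let $\pi_V=\frac1n\sum_{v\in V}\mu_{s,v}$. The children $\{sv:v\in V\}$ can be partitioned into $O(L)$ batches, each of weight $O(\sigma_s+\pi_V)$.

*Proof.* Write $q,\mu$ for $q_s,\mu_s$. The matrix

$$M_{uv}=\frac{\mathbb E_q[x_ux_v]}{n\sqrt{\mu_u\mu_v}}\qquad(u,v\in V)$$

has Frobenius norm at most $w_0=2\sigma_s+\pi_V$. Take a nonempty $V'\subseteq V$, put $\pi=\pi_{V'}$, and form $K,d$ from its children. Then

$$\mathbb E_{q\times q}K^2\le\|M\|_F^2\le w_0^2,\qquad\mathbb E_qd^2\le\|M\|_{op}\,\pi\le w_0\pi.$$

Choose a child $l$ with probability $\omega_lq(l)/\pi$, and draw $x,y\sim q_l$ independently. This pair has density $K/\pi$ relative to $q\times q$. Under this law, $\mathbb EK\le w_0^2/\pi$ and $\mathbb Ed(x)\le w_0$.

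Put $w=12w_0$, and let $G$ indicate the three inequalities in condition 3. By Markov's inequality, $G=0$ with probability less than $1/4$. So the children with $g_l\ge1/2$ carry at least half the mass $\pi$. They form a batch, since deleting children only decreases $K$ and $d$.

Remove this batch and repeat. A nonempty set has mass at least $\theta/n$, so there are $O(L)$ repetitions. ∎

Let $K_s,d_s,\pi$ belong to the set of all allowed children of $s$. Then

$$K_s(x,y)=\frac1n\sum_{v\text{ allowed}}\frac{(x_v-\mu_{s,v})(y_v-\mu_{s,v})}{\mu_{s,v}}+d_s(x)+d_s(y)-\pi.$$

The first term has $L^2$ norm at most $2\sigma_s$. Also $d_s\le1$ and $\mathbb E_{q_s}d_s=\pi\ge1-N\theta$. Therefore

$$\mathbb E_{q_s\times q_s}|K_s-1|\le\zeta_s:=2\sigma_s+3N\theta.\tag{4}$$

We now define the *block* starting at a non-forbidden node $b$. Write $p,q$ for $p_b,q_b$. For $s\succeq b$, let $\omega_s=n^{|b|-|s|}$ and $J_s(x,y)=\omega_s\mathbf 1[x,y\in s]/q(s)$.

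- Let $\mathcal I_1$ consist of the nonterminal $s\succeq b$ with $\sum_{b\preceq u\preceq s}\zeta_u\le0.01$.
- Put $D=\sum_{s\in\mathcal I_1}J_s|K_s-1|$ and $G=\mathbf 1[D\le1]$.
- Call $s$ *bad* if it is forbidden or $\mathbb E_{q_s\times q_s}G<1/2$, and *good* otherwise. Let $\pi_s$ be the probability that a $q$-path at $s$ moves next to a bad node.
- Let $\mathcal I_2$ consist of the $s\in\mathcal I_1$ with no bad node from $b$ to $s$ inclusive.
- Let $\mathcal I$ consist of the $s\in\mathcal I_2$ with $\sum_{b\preceq u\preceq s}\pi_u\le1/4$.

The block ends at its *exit*, the first node of the path outside $\mathcal I$. This may be $b$ itself.

**Lemma 6 (one block).**

(a) The good exits form a batch of weight 2.

(b) With probability at least $3/4$, the exit $l$ of a $q$-path has length $T$ or satisfies $\sum_{b\preceq u\preceq l}\zeta_u>0.01$.

(c) Let $\mathcal D_{\rm all}$ and $\mathcal D_{\rm good}$ be the sums of $\omega_l(\sqrt{p(l)}-\sqrt{q(l)})^2$ over all exits and over good exits. Then

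$$\mathcal D_{\rm all}\le2\mathcal D_{\rm good}+4\sum_{s\in\mathcal I}\omega_sp(s)\cdot\frac1n\sum_{v:\,sv\text{ bad}}\big(\sqrt{\nu_{s,v}}-\sqrt{\mu_{s,v}}\big)^2.$$

*Proof.* By (4), $\mathbb E_{q\times q}D\le0.01$. In particular $b$ is good.

The functions $J_{sv}$ for the allowed children of $s$ sum to $J_sK_s$. By telescoping, the kernel $K$ of the non-forbidden exits from either $\mathcal I$ or $\mathcal I_2$ satisfies $K\le1+D$. Exits also satisfy $d\le1$. This proves (a), with $\pi=1$.

For the exits from $\mathcal I_2$,

$$\sum_{l\text{ not forbidden}}\omega_lq(l)\,\mathbb E_{q_l\times q_l}(1-G)=\mathbb E[K\mathbf 1_{D>1}]\le2\mathbb ED\le0.02.$$

Including forbidden nodes, the path leaves $\mathcal I_2$ at a bad node with probability at most $0.05$. This probability equals the expected sum of $\pi_s$ along the path inside $\mathcal I_2$. That sum therefore exceeds $1/4$ with probability at most $0.2$. Outside these two events, the exit from $\mathcal I$ is good and lies outside $\mathcal I_1$. This proves (b).

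A bad exit $sv$ contributes at most

$$\frac{2\omega_s}n\,p(s)\big(\sqrt{\nu_{s,v}}-\sqrt{\mu_{s,v}}\big)^2+\frac{2\omega_s}n\,\mu_{s,v}\big(\sqrt{p(s)}-\sqrt{q(s)}\big)^2.$$

The second terms sum to $2\sum_{s\in\mathcal I}\pi_s\omega_s(\sqrt{p(s)}-\sqrt{q(s)})^2$. By Cauchy–Schwarz, $\omega_s(\sqrt{p(s)}-\sqrt{q(s)})^2$ is at most the contribution to $\mathcal D_{\rm all}$ of the exits below $s$. Since $\sum\pi_s\le1/4$ along each path, the second terms total at most $\mathcal D_{\rm all}/2$. Rearranging gives (c). ∎

### 3.4 Proof of Theorem 1

Divide the path into *rounds*. A round starts at a node $a$, takes one step, and then runs one block, unless it has reached a terminal node. Place the probes of Lemma 4 for these batches:

- the batches of Lemma 5 for all allowed children of $a$;
- the batch of good exits of the block;
- at each $s\in\mathcal I$, the batches of Lemma 5 for its allowed bad children.

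Along any path, a round has total probe weight $O(L(1+\sigma_a))$.

By Lemma 1 and Cauchy–Schwarz, a $q$-path started anywhere has $\mathbb E\sum_{t\le T}\zeta_t\lesssim\sqrt NL$. By Lemma 6(b), each round, with conditional probability at least $3/4$, either is the last or collects $\zeta$-mass $0.01$ after its starting node. So the sum of $1+\sigma_a$ over the remaining rounds has expectation $O(\sqrt NL)$.

By the tail bound, this sum exceeds $C\sqrt NL^2$ with $Q$-probability at most $\theta$. Stop the path before any round that would exceed this limit. Every path now has total probe weight at most $W=O(\sqrt NL^3)$. The whole construction depends only on $q$.

**The tester.**

1. Draw $C/\varepsilon^2$ independent $p$-paths. Reject if any ends at a forbidden node.
2. For each $k=1,2,4,\dots,k_*$, repeat the following $\lceil CWL^2/(k\varepsilon^2)\rceil$ times. Draw a $p$-path and select at most one of its probes, each with probability $w/W$. Compute $O(L)$ independent copies of its statistic $U_k$. Reject if more than a $1/2000$ fraction are at least $100w/k$.
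3. Otherwise accept.

This uses $O(WL^4/\varepsilon^2)=O(\sqrt NL^7/\varepsilon^2)$ queries. If $p=q$, Chernoff and union bounds show that it accepts with probability at least $2/3$.

Suppose $\mathcal H(p,q)\ge\varepsilon^2$. Apply (1), treating each initial step and each block as one transition. Bound the transitions by Lemmas 4, 5 and 6. The forbidden children of a node contribute at most their $p$-transition probability plus $N\theta$. We obtain

$$\varepsilon^2\lesssim L\,\mathbb E_P[\text{total strength on the path}]+P(\text{forbidden})+TN\theta.$$

If $P(\text{forbidden})\gtrsim\varepsilon^2$, step 1 rejects with probability at least $2/3$.

Otherwise the expected total strength is $\gtrsim\varepsilon^2/L$. Probes that never fire contribute at most $W/k_*=O(\varepsilon^2/L^2)$. So for some $k$, the expected total weight of probes firing at $k$ is $\gtrsim k\varepsilon^2/L^2$. Step 2 then selects such a probe and rejects with probability at least $2/3$. ∎

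## 4. Equivalence testing

Now $\Omega=\{0,1\}^n$ and $N=2n$. For vectors indexed by symbols, use the normalized inner product $\langle y,z\rangle=\frac1n\sum_vy_vz_v$, its norm $\|\cdot\|$, and $\|y\|_1=\frac1n\sum_v|y_v|$. Products of vectors are coordinatewise.

The tester runs procedures that finish quickly when $p=q$. It rejects if they use too many queries.

### 4.1 Two estimates

**Lemma 7.** Let $\xi$ be a random vector with mean $m$, covariance operator $\Sigma$, and $\|\xi\|^2\le M$. Let $U=\langle\bar\xi,\bar\xi'\rangle$, where $\bar\xi,\bar\xi'$ are independent averages of $k$ copies. Then

$$\sqrt{\mathbb EU^2}\le\|m\|^2+\|\Sigma\|_F/k.$$

If $k^2\|m\|^2\ge M$, then $\Pr[|U|\ge\|m\|^2/2]\ge c$.

*Proof.* The second-moment operator of $\bar\xi$ is $\Gamma=m\otimes m+\Sigma/k$. Thus $V:=\sqrt{\mathbb EU^2}=\|\Gamma\|_F$. This gives the first claim, and also $V\ge\|m\|^2$. The second-moment operator of $\xi$ is at most $k\Gamma$, so

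$$\mathbb E\langle\xi,\Gamma\xi\rangle^2\le kMV^3,\qquad\mathbb E\langle\xi,\xi'\rangle^4\le k^2M^2V^2.$$

For any i.i.d. vectors $Z$, centering and expanding gives $\mathbb E\|\bar Z\|^4\lesssim(\mathbb E\|\bar Z\|^2)^2+k^{-3}\mathbb E\|Z\|^4$. Apply this first to $\bar\xi'$ and then to $\bar\xi$:

$$\mathbb EU^4\lesssim\mathbb E\langle\bar\xi,\Gamma\bar\xi\rangle^2+k^{-3}\mathbb E\langle\bar\xi,\xi'\rangle^4\lesssim V^4+\frac{MV^3}{k^2}+\frac{M^2V^2}{k^4}.$$

If $M\le k^2V$, this is $O(V^4)$. The Paley–Zygmund inequality finishes the proof. ∎

The next lemma shows that samples containing unusually many rare symbols matter little. Put $\lambda=CL^5/\varepsilon^2$. For a node $s$ and $r\ge\theta$, let $A=\{v:\mu_{s,v}\le r\}$ and $w=\langle\mathbf 1_A,x\rangle$. Define

$$b_s^q(r)=\mathbb E_{x\sim q_s}\big[w\,\mathbf 1[w>\lambda r]\big],$$

and define $b_s^p(r)$ in the same way from $p$.

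**Lemma 8.** $\sum_{|s|<T}Q(s)\,b_s^q(r)\lesssim L^2/\lambda+T\theta$.

*Proof.* Fix $z\in[\lambda r,1]$ and put $\ell=\lceil CL/z\rceil$. At time $t$, let $\hat w$ be the fraction of the next $\ell$ revealed symbols that lie in $A$. By Chernoff's bound, except with probability $\theta$, both of the following implications hold:

$$w\ge z\ \Longrightarrow\ \hat w\ge z/2\ \Longrightarrow\ w\ge z/4.$$

The value $\hat w$ is known at time $t+\ell$. The conditional failure probability at that time exceeds $1/2$ with probability at most $2\theta$. So, except with probability $3\theta$, the event $w\ge z$ implies $\langle\mathbf 1_A,\mu_{t+\ell}\rangle\ge z/8$.

Symbols with $\mu_{t+\ell,v}\le2r$ contribute at most $4r\le z/16$ to this inner product. Each other $v\in A$ contributes at least $\mu_{t+\ell,v}/(16r)$ to $\Phi_r(\mu_{t+\ell},\mu_t)$. Thus $\Phi_r\gtrsim nz/r$.

Apply Lemma 1 to each residue class of times modulo $\ell$. This gives

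$$\sum_{t<T}\Pr[w_t\ge z]\lesssim\ell Lr/z+T\theta\lesssim L^2r/z^2+T\theta.$$

Multiply by $2z$ and sum over $z=2^i\lambda r\le1$. ∎

### 4.2 Witnesses

For a power of two $\tau\in[\theta,2]$, put

$$S_s=\{v:\tau/2<\mu_{s,v}+\nu_{s,v}\le\tau\},\qquad h_s^\tau=\|(\nu_s-\mu_s)\mathbf 1_{S_s}\|^2/\tau.$$

The one-step quantity $H_s=\|\sqrt{\nu_s}-\sqrt{\mu_s}\|^2$ satisfies

$$H_s\le2\sum_\tau h_s^\tau+2\theta,\qquad h_s^\tau\le2H_s,\qquad h_s^\tau\le2\tau.$$

A *$(\tau,h)$-witness* is an early node $s$ of length less than $T$ such that $P(s)Q(s)>0$, $h_s^\tau\ge h$, and

$$b_s^p(4r)+b_s^q(4r)\le h/4\quad\text{for all powers of two }r\in[\theta,2].\tag{5}$$

Because witnesses are early, each path contains $O(1/h)$ of them.

Suppose $\mathcal H(p,q)\ge\varepsilon^2$. Then there are powers of two $\tau,h$ with $c\varepsilon^2/(TL)\le h\le2\tau\le4$ such that

$$h\sum_{s\text{ witness}}\min(P(s),Q(s))\ge\eta:=c\varepsilon^2/L^2.\tag{6}$$

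Indeed, without condition (5), this follows from (1) by pigeonholing over $\tau$ and the size of $h_s^\tau$. By Lemma 8, imposing (5) removes only $O(L^3/\lambda+LT\theta)$ from the left side.

### 4.3 Checking a node

The procedure $\textsf{Verify}(s,\tau,h)$ works in levels $k=k_0,2k_0,\dots,1/\theta$. Here $k_0$ is the least power of two above $C\sqrt\lambda\,\chi(\tau,h)$, where

$$\chi(\tau,h)=h^{-1/2}+(\tau h)^{-1/3}.$$

At level $k$, put $r=\max(\tau,1/k)$ and perform $CL$ independent trials, each as follows.

1. Use $O(L/r)$ samples from $p_s$ and $q_s$ to find a set $D$ of symbols. Except with probability $\theta^3$, it contains every $v$ with $\mu_{s,v}+\nu_{s,v}\le r$ and none with $\mu_{s,v}+\nu_{s,v}>4r$.
2. For independent $y\sim p_s$ and $z\sim q_s$, let $\xi=(y-z)\mathbf 1_D$ if this vector has $\|\cdot\|_1\le8\lambda r$, and $\xi=0$ otherwise. Compute the statistic $U$ of Lemma 7 from fresh samples.

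Stop if every trial has $|U|<\tau h/8$. Otherwise go to the next level. Level $k$ costs $\tilde O(k)$ queries.

**Lemma 9.**

(a) If $p=q$, the expected cost is $\tilde O\big(\sqrt\lambda\,\chi(\tau,h)+\sigma_s/h+\sqrt{\sigma_s/(\tau h)}\big)$.

(b) If $s$ is a $(\tau,h_1)$-witness with $h_1\ge h$, the procedure reaches its last level with probability at least $0.9$.

*Proof.* (a) Here $\xi$ is symmetric, so it has mean zero. Truncation can only decrease its second-moment operator. For a correct $D$, it follows that $\|\Sigma\|_F\lesssim r\sigma_s$.

Put $k_1=\sigma_s/h+\sqrt{\sigma_s/(\tau h)}$. By Lemma 7 and Chebyshev's inequality, the procedure continues past a level $k\ge k_1$ with probability $O(L)\big((k_1/k)^2+\theta^3\big)$. Sum over the levels.

(b) For a correct $D$, condition (5) gives

$$\|\mathbb E\xi-(\nu_s-\mu_s)\mathbf 1_D\|_1\le2b_s^p(4r)+2b_s^q(4r)\le h_s^\tau/2.$$

The vector $u=(\nu_s-\mu_s)\mathbf 1_{S_s}/\tau$ is supported in $D$, has entries in $[-1,1]$, and satisfies $\|u\|^2=h_s^\tau/\tau$. Hence $\langle u,\mathbb E\xi\rangle\ge h_s^\tau/2$, and so $\|\mathbb E\xi\|^2\ge\tau h/4$.

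Also $\|\xi\|^2\le8\lambda r\le k^2\tau h/4$, by the choice of $k_0$. By Lemma 7, each trial has $|U|\ge\tau h/8$ with constant probability. Take a union bound over the $O(L)$ levels. ∎

### 4.4 Finding a witness

**Lemma 10.** For each pair $(\tau,h)$ in the range of (6), there is a randomized *run* with these properties.

- If $p=q$, its expected cost is $\tilde O(\sqrt\lambda\,n^{3/4})$.
- If (6) holds, then with probability $\gtrsim\eta$ it calls $\textsf{Verify}(s,\tau,h_0)$ at a $(\tau,h)$-witness $s$, for some $h_0\le h$.

*Proof.* Put $h_\tau=\tau^{1/3}n^{-1/2}$.

**Weak signals: $h\le h_\tau$.** Draw a $q$-path. At each time $t<T$, call $\textsf{Verify}(s_t,\tau,h)$ independently with probability $\min(1,h)$. A path has $O(1/h)$ witnesses, so (6) gives success probability $\gtrsim\eta$.

If $p=q$, the expected cost is

$$\tilde O\Big(\sqrt\lambda\,\big(n\sqrt h+n(h^2/\tau)^{1/3}\big)+\mathbb E\sum_{t<T}(\sigma_t+\sqrt{\sigma_t})\Big).$$

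Here $h\lesssim n^{-1/2}$ and $h^2=h^{3/2}h^{1/2}\lesssim\tau n^{-3/4}$. The last sum is $\tilde O(n^{3/4})$ by Lemma 1 and Hölder's inequality. This gives the required cost.

**Strong signals: $h>h_\tau$.** Since $h\le2\tau$, we have $\tau\gtrsim n^{-3/4}$. Put

$$g=\lceil C\sqrt n\,\tau^{-2/3}\rceil=O(n),\qquad j=\lceil Cn^{1/4}\tau^{-2/3}\rceil.$$

Choose one of $p,q$ uniformly at random. We describe the run for $q$.

Draw a $q$-path of length $T+g$ and a uniform offset $o\in\{0,\dots,g-1\}$. The *cells* are the intervals $J=[a,e)$ with $a=o,o+g,\ldots<T$ and $e=a+g$. Define

$$\rho_a(z)=\frac\tau n\Phi_\tau(z,\mu_a),\qquad\rho_J=\rho_a(\mu_e).$$

For each cell, use $O(L/\tau)$ samples at its two endpoints to estimate the numbers

$$\alpha_v=\frac{\tau}{(\mu_{a,v}+\tau)(\mu_{a,v}+\mu_{e,v}+\tau)}.$$

Except with probability $\theta^3$, all estimates $\hat\alpha_v$ are correct within a factor of 2. Let $U_J$ be the statistic of Lemma 7 with $k=j$ and $\xi=\sqrt{\hat\alpha}\,(y-z)$, where $y\sim q_{s_e}$ and $z\sim q_{s_a}$. For this vector,

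$$\rho_J/2\le\|\mathbb E\xi\|^2\le2\rho_J,\qquad\|\xi\|^2\lesssim1/\tau,\qquad\|\Sigma\|_F\lesssim\sigma_a+\sigma_e.\tag{7}$$

Call $\textsf{Verify}(s_t,\tau,h_\tau)$ at each $t\in J$ independently with probability $\min(1,|U_J|)$. Also call it at each $t<g$ independently with probability $\min(1,\tau)$.

*Cost when $p=q$.* Since $1/\tau\lesssim j$, the estimates cost $\tilde O(nj/g)=\tilde O(n^{3/4})$. By (7), Lemmas 1 and 7, and the random offset,

$$\mathbb E\sum_J\min(1,|U_J|)=\tilde O\big(\tau+\sqrt n/(gj)\big)=\tilde O(\tau).$$

By the tail bound, $\sum_t\sigma_t^2\lesssim L^2$ except with probability $\theta^3$. Failure events of this size are harmless, because a run never costs more than $\tilde O(T/\theta)$. When the bound holds, Lemma 9 and Hölder's inequality show that verifying any $g$ consecutive times has expected cost

$$\tilde O\Big(\sqrt\lambda\,g\,\chi(\tau,h_\tau)+\sqrt g/h_\tau+g^{3/4}/\sqrt{\tau h_\tau}\Big).$$

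Multiplying by $\tilde O(\tau)$ and substituting gives

$$\tilde O\Big(\sqrt\lambda\,\big(n^{3/4}\tau^{1/6}+n^{2/3}\tau^{-1/9}\big)+n^{3/4}\tau^{1/3}+n^{5/8}\tau^{-1/6}\Big)=\tilde O(\sqrt\lambda\,n^{3/4}).$$

*The marginals move before a witness.* Assume (6). If witnesses of length less than $g$ carry half of the sum, the calls at times $t<g$ suffice. So assume that the other witnesses carry half.

For a witness at time $t\ge g$, the start $a$ of its cell is uniform among $g$ times. The witness is early, and $gh$ exceeds a large constant. So with probability at least $1/2$ we have $H_{s_a}\le ch$, for a constant $c$ as small as we like. Moreover,

$$h\le h_{s_t}^\tau\lesssim\rho_a(\mu_t)+\rho_a^p(\nu_t)+H_{s_a},$$

where $\rho^p$ is defined from $\nu$ in the same way as $\rho$ from $\mu$.

To check this, take $v\in S_{s_t}$. If $\mu_{a,v}$ or $\nu_{a,v}$ exceeds $2\tau$, then $v$ contributes at least $\tau/(12n)$ on the right and at most $\tau/n$ to $h_{s_t}^\tau$. Otherwise all four marginals are at most $2\tau$, and the inequality for $v$ follows from

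$$\nu_t-\mu_t=(\nu_t-\nu_a)+(\nu_a-\mu_a)+(\mu_a-\mu_t).$$

So one of the two movements is at least $h'=c'h$. Call a time $t\ge g$ *marked* if $s_t$ is a witness and $\rho_a(\mu_t)\ge h'$. Let $\gamma$ be $h'$ times the number of marked times. After exchanging $p$ and $q$ if necessary,

$$\mathbb E\gamma\gtrsim\eta,\qquad\gamma\lesssim1.$$

*The movement is visible at the end of the cell.* Fix the offset. At unmarked times put $u_t=0$. At a marked time put $m=\mu_a+\tau$ and

$$u_t=\frac{h'}{\rho_a(\mu_t)}\cdot\frac{\tau(\mu_t-\mu_a)}{m(m+\mu_t)}.$$

This vector is determined by $s_t$. Directly from the definition,

$$\langle u_t,\mu_t-\mu_a\rangle=h',\qquad\langle u_t^2,\mu_t\rangle\le h',\qquad\langle u_t^2,m^2/\tau\rangle\le h',\qquad|u_t|\le\tau/m.$$

These imply

$$\langle u_t,\mu_e-\mu_a\rangle\le h'/4+3\rho_J.\tag{8}$$

Indeed, in one coordinate let $\delta=\mu_e-\mu_a$. Its term in $n\rho_J$ is at least $\tau\delta^2/(3m\max(m,|\delta|))$. If $|\delta|\ge m$, use $u\delta\le\tau|\delta|/m$. Otherwise use $u\delta\le u^2m^2/(4\tau)+\tau\delta^2/m^2$.

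Let $x$ be the sample generating the path, and let $v_{t+1}$ be the next revealed symbol. Put

$$X_J=\sum_{t\in J}\langle u_t,x-\mu_t\rangle=\sum_{t\in J}\big(u_t(v_{t+1})-\langle u_t,\mu_t\rangle\big)-\sum_{t\in J}\big(u_t(v_{t+1})-\langle u_t,x\rangle\big).$$

The first sum on the right is a martingale for the filtration of the path. The second is a martingale when $x$ is also known. Each has second moment at most $\sum_{t\in J}\mathbb E\langle u_t^2,\mu_t\rangle$. Hence $\sum_J\mathbb EX_J^2\le4\mathbb E\gamma$.

The variables $\mathbb E[X_J\mid s_e]$ are martingale differences across cells. Therefore

$$Z:=\sum_J\sum_{t\in J}\langle u_t,\mu_e-\mu_a\rangle=\gamma+\sum_J\mathbb E[X_J\mid s_e]$$

satisfies $\mathbb EZ=\mathbb E\gamma$ and $\mathbb EZ^2\le C\,\mathbb E\gamma$.

Let $n_J$ count the marked times in $J$, and put $Y=\sum_Jn_J\rho_J\mathbf 1[\rho_J\ge h'/12]$. By (8), $Z\le\gamma/2+3Y$. Since $Z\le\min(Z,4C)+Z^2/(4C)$,

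$$\mathbb E\gamma\le\tfrac12\mathbb E\gamma+\mathbb E\min(3Y,4C)+\tfrac14\mathbb E\gamma.$$

Averaging over the offset gives $\mathbb E\min(Y,1)\gtrsim\eta$.

Finally, condition on the path and offset. We have $j^2\ge C^2/(\tau h)$. So (7) and Lemma 7 show that each cell with $\rho_J\ge h'/12$ has $|U_J|\ge\rho_J/4$ with constant probability. Such a cell produces a call at a marked time with probability $\gtrsim\min(1,n_J\rho_J)$, independently of the other cells. The run thus succeeds with probability $\gtrsim\mathbb E\min(Y,1)\gtrsim\eta$. ∎

### 4.5 Proof of Theorem 2

For each of the $O(L^2)$ pairs $(\tau,h)$, perform $C/\eta$ independent runs. If $p=q$, the expected total cost is at most a known bound

$$B=\tilde O(\sqrt\lambda\,n^{3/4}/\eta)=\tilde O(n^{3/4}/\varepsilon^3).$$

Reject as soon as the cost exceeds $10B$ or an oracle reports an error. Otherwise accept.

If $p=q$, no error occurs, and Markov's inequality gives acceptance with probability at least $0.9$.

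If $\mathcal H(p,q)\ge\varepsilon^2$, then by (6) and Lemma 10, some run calls $\textsf{Verify}$ at a witness with probability at least $0.9$. By Lemma 9, that call would use at least $1/\theta>10B$ queries with probability at least $0.9$. So the tester rejects with probability greater than $2/3$. ∎

## 5. Product testing

We reduce to equivalence using the analysis of the quantum product test. For a unit vector $\psi\in(\mathbb C^2)^{\otimes n}$ and $S\subseteq[n]$, let $\Pi_S$ be the sum of the fourth powers of the singular values of the matrix $\psi(x_S,x_{\bar S})$.

**Theorem (Harrow–Montanaro [HM, Theorem 1 and Lemma 2]).** If $|\psi^*\phi|^2\le1-\delta$ for every product unit vector $\phi$, then $\mathbb E_S\Pi_S\le1-\frac{11}{512}\delta$ for a uniformly random $S$.

*Proof of Theorem 3.* Suppose $p$ is $\varepsilon$-far from every product, and let $\psi=\sqrt p$. For a product unit vector $\phi$, the distribution $|\phi|^2$ is a product. Hence

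$$|\psi^*\phi|\le1-\tfrac12\mathcal H(p,|\phi|^2)\le1-\varepsilon^2/2.$$

Let $p^S$ be the product of the marginals of $p$ on $S$ and on $\bar S$. Since $\sqrt{p^S}$ is a rank-one unit vector across this partition,

$$\Pi_S\ge\big(1-\tfrac12\mathcal H(p,p^S)\big)^4\ge1-2\mathcal H(p,p^S).$$

The theorem above gives $\mathbb E_S\mathcal H(p,p^S)\gtrsim\varepsilon^2$. So for some power of two $\delta\in[c\varepsilon^2,1/4]$,

$$\Pr_S[\mathcal H(p,p^S)\ge\delta]\gtrsim\varepsilon^2/(L\delta).$$

If instead $p$ is a product, then $p^S=p$ for every $S$.

A subcube query to $p^S$ is simulated by two queries to $p$. One imposes only the restrictions inside $S$ and supplies $x_S$. The other does the same for $\bar S$.

For each $\delta$ in the range above, draw $\lceil CL\delta/\varepsilon^2\rceil$ random sets $S$. Run the Hellinger form of Theorem 2 on each pair $(p,p^S)$ with parameter $\sqrt\delta$, amplified to error $\theta$. Reject if any call rejects. The total cost is

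$$\sum_\delta\tilde O\big(\delta\varepsilon^{-2}\cdot n^{3/4}\delta^{-3/2}\big)=\tilde O(n^{3/4}/\varepsilon^3).\qquad∎$$
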